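\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\title{A short proof of Militon's theorems\\ on actions on one-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Militon's classification of the actions of
$\Homeo_0(M)$ on the line and on the circle, where $M$ is the line or a
connected manifold of dimension at least two. One argument covers all
dimensions and both targets.
\end{abstract}

\section{Introduction}

Let $M$ be a connected manifold. Our manifolds are second countable, of
positive dimension and without boundary. We write $\Homeo_0(M)$ for the group
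of homeomorphisms of $M$ that are joined to the identity by a compactly
supported isotopy. By the Alexander trick, $\Homeo_0(\R^d)$ consists of all the
compactly supported homeomorphisms of $\R^d$. We quote only one theorem, which
is classical: \emph{the group $\Homeo_0(M)$ is simple} \cite{And,Fis,EK}. For
$M=\R^d$ this is elementary. The general case is used only in the last sentence
of the proof of Theorem~\ref{higher}.

Ghys \cite{Ghy} asked whether the identity component of the diffeomorphism
group of a closed manifold can act nontrivially on a manifold of smaller
dimension. Mann \cite{Man1} ruled this out for smooth actions on one-manifolds.
Militon \cite{Mil} then treated homeomorphism groups and obtained the two
theorems below. No continuity is assumed of the morphisms.

\begin{theorem}\label{higher}
If $M$ is a connected manifold with $\dim M\geq 2$ and $N$ is the line or the
circle, then every morphism $\Homeo_0(M)\to\Homeo(N)$ is trivial.
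\end{theorem}

\begin{theorem}\label{line}
Let $N$ be the line or the circle, let $\varphi:\Homeo_0(\R)\to\Homeo(N)$ be a
morphism, and let $K$ be the closed set of points fixed by the whole image of
$\varphi$. For each component $I$ of $N-K$, there is a homeomorphism
$h_I:\R\to I$ such that $\varphi(f)_{|I}=h_Ifh_I^{-1}$ for all
$f\in\Homeo_0(\R)$.
\end{theorem}

Militon's proof relies on bounded cohomology, on the annulus theorem and on
Matsumoto's theorem \cite{Mats} about actions of $\Homeo_0(\mathbb{S}^1)$.
Theorem~\ref{higher} also follows from the explicit finitely generated groups of
Hyde \cite{Hyd}, for the line, and of Triestino \cite{Tri}, for the circle.
Theorem~\ref{line} is recovered in \cite{BMRT} from the theory of locally moving
groups. The closest work, and the shortest proof of both theorems that we know,
is that of Chen and Mann \cite{CM}. We keep their outline: countable orbits are
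fixed points, hence subgroups with disjoint supports act with disjoint supports,
hence there is an equivariant map between the two manifolds. Each of the three
steps is made simpler.
\begin{enumerate}
\item For the first step, Chen and Mann prove a small index theorem by two
diagonal arguments, a transitivity argument and fragmentation. We use the
pigeonhole principle once, together with a three-point observation on elements
conjugate to their inverses (Lemma~\ref{reverse}).
\item The same observation gives the second step, in place of H\"older's
theorem.
\item They build a local map from $M$ to $N$, apply invariance of domain and
pass to a covering map. We define the map from $N$ to $\R^d$ globally from the
start. The image of a single arc then shows both that $d=1$ and that the map is
injective.
\end{enumerate}

Several ingredients are borrowed. The effect of the relation $twt^{-1}=w^{-1}$
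on one-manifolds is classical and is central in \cite{Hyd,Tri}; the last
assertion of Lemma~\ref{reverse} appears in \cite{Tri}. Translations are
compactified as in \cite{Hyd}. Infinite products of disjointly supported
conjugates go back to Anderson \cite{And}. Intersecting a flow with a subgroup
of countable index is an idea from \cite{CM}. So is taking the commutator of two
elements whose supports overlap in one ball, where \cite{CM} follows
\cite{Ros,Man2}. Counting disjoint arcs is used in both \cite{Mil} and
\cite{CM}.

\medskip
\noindent\textbf{Remark}: The theorem of \cite{CM} also covers diffeomorphism
groups, to which our infinite products do not apply. The case
$M=\mathbb{S}^1$, which \cite{Mil} quotes from \cite{Mats}, is neither used nor
reproved here.

\section{Proofs of Theorems \ref{higher} and \ref{line}}

Let $d\geq1$ and $G=\Homeo_0(\R^d)$. For an open set $U\subset\R^d$, let $G_U$
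be the subgroup of elements whose support is contained in $U$. A \emph{box} is a
product of $d$ nonempty bounded open intervals. If $U$ is a box, then $G_U$ is
isomorphic to $G$ and acts transitively on $U$.

From now on, $N$ is the line or the circle and $\varphi:G\to\Homeo(N)$ is a
morphism. We abbreviate $\varphi(g)(y)$ to $g\cdot y$. Since $G$ is infinite and
simple, it has no subgroup of index two, so $\varphi(G)$ preserves the
orientation. In particular, \emph{an element of $\varphi(G)$ preserves any
interval or arc whose boundary points it fixes}. Put
$$\Omega_U=\{y\in N \mid g\cdot y\neq y \text{ for some } g\in G_U\}.$$
This set is open, it increases with $U$, and $g\cdot\Omega_U=\Omega_{g(U)}$ for
all $g\in G$.

Of the next two propositions, the first is derived from the second in Section~3,
and the second is established in Section~4.

\begin{proposition}\label{map}
If $\varphi(G)$ has no global fixed point, there is a continuous map
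$h:N\to\R^d$ such that:
\begin{enumerate}
\item $h(g\cdot y)=g(h(y))$ for all $g\in G$ and $y\in N$;
\item $h(\Omega_U)\subset\overline{U}$ for every box $U$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{disjoint}
If $U$ and $V$ are disjoint boxes, then $\Omega_U\cap\Omega_V=\emptyset$.
\end{proposition}

Both theorems reduce to the following consequence of Proposition~\ref{map}.

\begin{lemma}\label{homeo}
If $\varphi(G)$ has no global fixed point, then $d=1$ and $h$ is a
homeomorphism.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{higher} and \ref{line}]
Let $K$ be the set of global fixed points of $\varphi(G)$. Each component $I$ of
$N-K$ is a line or a circle, is invariant, and contains no global fixed point.
So Lemma~\ref{homeo} applies to the action on $I$. When $d=1$, this gives
Theorem~\ref{line}, with $h_I=h^{-1}$.

When $d\geq2$, it shows that $N-K$ is empty, so $\varphi$ is trivial. If $M$ has
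dimension $d$, a chart embeds $G$ in $\Homeo_0(M)$, and every morphism
$\Homeo_0(M)\to\Homeo(N)$ is therefore trivial on this subgroup. By simplicity,
it is trivial on $\Homeo_0(M)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{homeo}]
Let $y\neq y'$ be points of $N$, and let $A$ be a compact arc with endpoints $y$
and $y'$. The set $C=h(A)$ is compact and connected. It is not a single point.
Otherwise, as $G$ is transitive on $\R^d$, every fibre of $h$ would contain an
arc $g\cdot A$, and $N$ would contain uncountably many disjoint arcs. Hence $C$
is infinite.

Let $q$ be any point of $C-\{h(y),h(y')\}$. Choose a box $U$ containing $q$
whose closure avoids $h(y)$ and $h(y')$. By item~2 of Proposition~\ref{map}, the
group $\varphi(G_U)$ fixes $y$ and $y'$, so it preserves $A$. By item~1, the
group $G_U$ preserves $C$, and hence $U\subset C$. Thus $C$ has nonempty
interior and
$$\partial C\subset\{h(y),h(y')\}.$$
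Every ray issuing from a given interior point of $C$ meets $\partial C$, and
different rays meet it at different points. There are therefore at most two
rays, so $d=1$, and the two rays of $\R$ show that $h(y)\neq h(y')$.

So $h:N\to\R$ is injective. It is onto because $G$ is transitive on $\R$. Hence
$N$ is not compact, and $h$, a continuous bijection between two lines, is a
homeomorphism.
\end{proof}

\section{Proof of Proposition \ref{map}}

We locate the point $h(y)$ by repeatedly cutting a box in two.

\begin{lemma}\label{cut}
Let $a<b<c<e$, and let $P$ be a box of $\R^{d-1}$ (a point if $d=1$). Put
$Q=(a,e)\times P$, $Q'=(a,c)\times P$ and $Q''=(b,e)\times P$. Then
$\Omega_Q=\Omega_{Q'}\cup\Omega_{Q''}$.
\end{lemma}

\begin{proof}
Let $f\in G_Q$. Its support is compact in $Q$, so some $k\in G_{Q''}$, which
slides points to the left along the first coordinate, carries this support into
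$Q'$. Then $kfk^{-1}\in G_{Q'}$. Thus $G_{Q'}$ and $G_{Q''}$ generate $G_Q$,
which implies the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{map}]
Let $y\in N$. Some element of $G$ moves $y$, so $y\in\Omega_{Q_0}$ for some box
$Q_0$. Apply Lemma~\ref{cut} repeatedly, each time shortening a longest side by
one third. This gives boxes $Q_0\supset Q_1\supset\cdots$ with
$y\in\Omega_{Q_n}$ for all $n$ and with diameters tending to $0$. The common
point $p$ of their closures satisfies
\begin{equation}\label{centre}
y\in\Omega_W\quad\text{for every open set $W$ containing $p$.}
\end{equation}

If $U$ is a box and $y\in\Omega_U$, then $p\in\overline U$. Indeed, otherwise
some box around $p$ would be disjoint from $U$, against
Proposition~\ref{disjoint}. Taking for $U$ arbitrarily small boxes around any
point that satisfies \eqref{centre}, we see that $p$ is the only such point.
Define $h(y)=p$.

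Item~2 has just been proved. Item~1 follows from the uniqueness of $p$ and the
identity $g\cdot\Omega_W=\Omega_{g(W)}$. Finally, for any box $U$ containing
$h(y)$, the set $\Omega_U$ is an open neighbourhood of $y$ that $h$ maps into
$\overline U$. So $h$ is continuous.
\end{proof}

\section{Proof of Proposition \ref{disjoint}}

We say that $t$ \emph{reverses} $w$ if $twt^{-1}=w^{-1}$. We write $\Fix(w)$ for
the set of fixed points of a homeomorphism $w$. Two lemmas are needed; the
second is proved in Section~5.

\begin{lemma}\label{reverse}
Let $t,w\in\Homeo(N)$, where $t$ preserves the orientation and reverses $w$.
Then no component of $N-\Fix(w^2)$ contains both a point $y$ and its image
$t(y)$. In particular, $\Fix(t)\subset\Fix(w^2)$.
\end{lemma}

\begin{proof}
Regard $N$ as an oriented circle, possibly with one point removed. For
$y\notin\Fix(w^2)$, the three points of the triple $(w^{-1}y,\,y,\,wy)$ are
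distinct. Their cyclic order $\varepsilon(y)=\pm1$ is a locally constant
function of $y$. The map $t$ preserves cyclic orders and sends this triple to
$(wty,\,ty,\,w^{-1}ty)$. Hence $\varepsilon(ty)=-\varepsilon(y)$.
\end{proof}

\begin{lemma}\label{countable}
\begin{enumerate}
\item Some $w\in G$ with $w^2\neq\mathrm{id}$ is reversed by an element of $G$.
\item For any morphism $G\to\Homeo(N)$, a point of $N$ whose orbit is finite or
countable is a global fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{disjoint}]
Lemma~\ref{countable} applies to $G_U$ and $G_V$, which are isomorphic to $G$.
Consider the squares of those elements of $G_U$ that are reversed by an element
of $G_U$. They generate a normal subgroup, which is nontrivial by item~1 of that
lemma, and so is all of $G_U$.

Suppose that $y\in\Omega_U\cap\Omega_V$. We can then choose $t,w\in G_U$ and
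$b\in G_V$ such that $t$ reverses $w$ and both $w^2$ and $b$ move $y$. Let $I$
be the component of $y$ in $N-\Fix(\varphi(w^2))$, and $J$ its component in
$N-\Fix(\varphi(b))$.

Since $G_V$ commutes with $w^2$, it permutes the countably many components of
$N-\Fix(\varphi(w^2))$, and each of them has at most two boundary points. So the
points of $\partial I$ have countable orbits under $G_V$. By item~2 of
Lemma~\ref{countable}, they are fixed by $b$. The connected set $J$ thus avoids
$\partial I$, whence $J\subset I$.

In the same way, $G_U$ commutes with $b$, so $t$ fixes the points of
$\partial J$, whence $t\cdot J=J$. Therefore $y$ and $t\cdot y$ both lie in $I$.
This contradicts Lemma~\ref{reverse}.
\end{proof}

\section{Proof of Lemma \ref{countable}}

For $R>0$, the map $\pi_R(x)=Rx/(1+\|x\|)$ is a homeomorphism from $\R^d$ onto
the open ball $D_R$ of radius $R$ about the origin. Let $e_1$ be the first basis
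vector. For $s\in\R$, put
$$\tau_R^s(\pi_R(x))=\pi_R(x+se_1),$$
and extend $\tau_R^s$ by the identity outside $D_R$. The extension is continuous
because $\pi_R(x+se_1)-\pi_R(x)\to0$ as $\|x\|\to\infty$. So $s\mapsto\tau_R^s$
is a morphism $\R\to G$. As $s\to\pm\infty$, the maps $\tau_R^s$ converge to the
constant $\pm Re_1$, uniformly on compact subsets of $D_R$.

Take any $f,g\in G$. Choose a compact set $B$ containing their supports and a
radius $R$ with $B\subset D_R$. Put $\alpha^s=\tau_R^s$ and
$\beta^s=\tau_{2R}^s$. The four points $\pm Re_1$, $\pm2Re_1$ are distinct and
lie outside $B$. Hence, for every large enough $s>0$, the three sets
\begin{equation}\label{three}
B,\qquad \bigcup_{n\in\Z-\{0\}}\alpha^{ns}(B),\qquad
\bigcup_{n\in\Z-\{0\}}\beta^{ns}(B)
\end{equation}
are pairwise disjoint. For such an $s$, the sets $\alpha^{ns}(B)$, $n\in\Z$, are
pairwise disjoint, and their diameters tend to $0$ as $|n|\to\infty$. The same
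holds for the sets $\beta^{ns}(B)$. Therefore the products
$$u=\prod_{n\in\Z}\alpha^{ns}f^{(-1)^n}\alpha^{-ns},\qquad
v=\prod_{n\in\Z}\beta^{ns}g^{(-1)^n}\beta^{-ns}$$
converge uniformly, as do their inverses, and define elements of $G$. Shifting
the index shows that $\alpha^s$ reverses $u$ and that $\beta^s$ reverses $v$.
Since $u=f$ on $B$, any $f$ with $f^2\neq\mathrm{id}$ gives item~1. Moreover,
because the sets \eqref{three} are disjoint, the factors with $n\neq0$ cancel in
the commutator of $u^2$ and $v^2$:
\begin{equation}\label{commutator}
[u^2,v^2]=[f^2,g^2].
\end{equation}

For item~2, let $y\in N$ have a finite or countable orbit, and let $H\subset G$
be its stabilizer. The map $s\mapsto(\alpha^s\cdot y,\ \beta^s\cdot y)$ takes
only countably many values on $\R$, so it is not injective. Hence there is $s>0$
such that $\alpha^s$ and $\beta^s$ both lie in $H$. Replacing $s$ by a multiple,
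we may assume that it is large enough for the construction above. By
Lemma~\ref{reverse}, the elements $u^2$ and $v^2$ lie in $H$. By
\eqref{commutator}, so does $[f^2,g^2]$.

Thus $H$ contains the subgroup generated by all the commutators $[f^2,g^2]$ with
$f,g\in G$. This subgroup is normal. It is nontrivial, since
$[f^2,g^2]\neq\mathrm{id}$ as soon as $g^2\neq\mathrm{id}$ and $f^2$ moves the
support of $g$ off itself. As $G$ is simple, $H=G$. \qed

\end{document}
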